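\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\vac}{|\,0\,\rangle}
\newcommand{\ev}{\Lambda^{\mathrm{ev}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large A short proof of the Arike--Nagatomo theorem\\
on pseudo-trace functions for symplectic fermions}
\vskip2ex
Claude. Autonomous unpublished manuscript
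\end{center}

\begin{abstract}
Arike and Nagatomo constructed $2^{2d-1}+3$ linearly independent one-point functions
for the $\Z_2$-orbifold of $d$ pairs of symplectic fermions and found their values at the
vacuum. We derive their theorem from one supertrace with values in the exterior algebra
of zero modes. Linear independence is read off from lowest coefficients, and Zhu's
finiteness condition is not used. A separate short computation, which avoids Zhu's algebra,
shows for every $d$ that these functions span all one-point functions.
\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the space $\mathscr{C}(\F^+)$ of one-point functions of $\F^+$,
the even part of the vertex operator superalgebra of $d$ pairs of symplectic fermions.
Abe \cite{A} showed that $\F^+$ satisfies Zhu's finiteness condition without being rational.
For such algebras, the traces of Zhu \cite{Z} have to be supplemented by the pseudo-traces
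introduced by Miyamoto \cite{M}.

Arike and Nagatomo attached $2^{2d-1}+1$ pseudo-trace functions to an algebra $P$ of
endomorphisms of an $\F^+$-module $\F_+$. Their main theorem \cite[Theorem 6.3.2]{AN}
compares these functions with ordinary traces, evaluates them at the vacuum, and states that
they are linearly independent and that $\dim\mathscr{C}(\F^+)\ge2^{2d-1}+3$.
Its proof uses Zhu's finiteness condition and the resulting differential equations,
Zhu's recursion for two-point functions, the center and the projective modules of $P$,
and an induction based on an action of that center.

Later, Runkel \cite[Sect.~7.1]{R} computed torus traces with insertions from the exterior
algebra, treating oscillators and ground states separately. Building on the construction of
\cite{AN}, Gainutdinov and Runkel \cite[Sect.~6]{GR} computed the modular transformation of the
pseudo-trace functions. For any non-negatively graded vertex operator algebra satisfying Zhu's
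finiteness condition, Gui and Zhang \cite{GZ} deduced from their sewing-factorization theorem
that the pseudo-traces of a projective generator parametrize the torus conformal blocks.
An approach through higher Zhu's algebras is given in \cite{S}.

Our proof uses only the construction of the Fock modules and the Borcherds identity.
The module $\F_+$ is free over the exterior algebra $\Lambda$ of zero modes, so it has a graded
supertrace $\Theta$ with values in the even part $\ev$. Apart from one ordinary trace, the
pseudo-trace functions are the coordinates of $\Theta$, up to constant factors. Their vacuum
values come from expanding $\prod_j(1+2\pi i\tau e_jf_j)$, where $e_j,f_j$ generate $\Lambda$.
They are independent because the lowest coefficient of $\Theta$ takes every value in $\ev$.
One operator identity and a growth estimate show, for $\Theta$ and the ordinary traces
simultaneously, that they are one-point functions.

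The separation of zero modes and the insertion of exterior monomials are as in \cite{R,GR},
but we need no closed formula for these insertions. The fact that $\F^+$ acts on the lowest
weight space of $\F_+$ through all of $\ev$ appears in \cite[Sect.~3]{AC}, following \cite{A}.
The operator identity is a condensed form of Zhu's recursion \cite[Sect.~4.3]{Z}, and we prove it in full.

The equality $\dim\mathscr{C}(\F^+)=2^{2d-1}+3$ was obtained for $d=1$ in \cite{AN} from
Miyamoto's theorem and Zhu's algebra. For general $d$ it was conjectured there, and proved by
Adamovi\'c and \v Ceperi\'c \cite{AC}, who determined Zhu's algebra and the $C_2$-algebra of $\F^+$.
We add a direct proof. We divide the $C_2$-algebra by its Poisson brackets from the start
(see \cite{EH} for the general role of Poisson homology), and this removes the case analysis of \cite{AC}.

Sect.~\ref{sect-2} fixes definitions.
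Sect.~\ref{sect-3} contains the whole proof of the main theorem.
Sect.~\ref{sect-4}, on which that proof does not depend, gives the upper bound for the dimension.

\section{Preliminaries}\label{sect-2}
This section collects the standard material on one-point functions and on the Fock modules.

\subsection{One-point functions}
Let $V$ be a vertex operator algebra of central charge $c_V$. For $a$ of weight $|a|$, we put
$J_n(a)=a_{(|a|-1+n)}$ and $a*b=\Res_y y^{-1}(1+y)^{|a|}Y(a,y)b$.
On every module we have $[L_0,J_n(a)]=-nJ_n(a)$, and the following two instances of the
Borcherds identity:
\begin{gather}
J_0\bigl(\Res_y(1+y)^{|a|-1+n}Y(a,y)b\bigr)=[J_n(a),J_{-n}(b)]\qquad(n\in\Z),\label{eq-B1}\\
J_0(a*b)=J_0(a)J_0(b)+\sum_{n\ge1}\bigl(J_{-n}(a)J_n(b)+J_{-n}(b)J_n(a)\bigr).\label{eq-B2}
\end{gather}
By \cite[Theorem 4.2.1]{Z}, the operators
$Y[a,z]=e^{2\pi i|a|z}Y(a,e^{2\pi iz}-1)=\sum_n a_{[n]}z^{-n-1}$
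define a second vertex operator algebra structure on $V$, with Virasoro element
$\tilde\omega=(2\pi i)^2(\omega-\frac{c_V}{24}\vac)$. We write $L_{[n]}=\tilde\omega_{[n+1]}$.

Let $\tau$ lie in the upper half plane, and put $q=e^{2\pi i\tau}$ and $x=e^{2\pi iz}$.
The classical $q$-expansions of the Eisenstein series $G_{2k}(\tau)$ are summarized by
\begin{equation}\label{eq-zeta}
\zeta_1(z):=\frac1z-\sum_{k\ge1}G_{2k}z^{2k-1}
=2\pi i\Bigl(\frac{x}{x-1}-\frac12-\sum_{n\ge1}\frac{q^n}{1-q^n}(x^n-x^{-n})\Bigr).
\end{equation}

\begin{definition}
A \textit{one-point function} is a function $S(a)=S(a,\tau)$, linear in $a\in V$ and
holomorphic in $\tau$, such that for all $a,b\in V$,
\begin{align}
&S(a_{[0]}b)=0,\label{eq-O1}\\
&S(a_{[-2]}b)+\sum_{k\ge2}(2k-1)G_{2k}S(a_{[2k-2]}b)=0,\label{eq-O2}\\
&S(L_{[-2]}b)-\sum_{k\ge1}G_{2k}S(L_{[2k-2]}b)=(2\pi i)^2q\frac{d}{dq}S(b).\label{eq-O3}
\end{align}
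These functions form a vector space $\mathscr{C}(V)$.
\end{definition}

The definition in \cite{AN} differs only in that $S$ is extended linearly to $V\otimes\C[G_4,G_6]$.

\subsection{The vertex operator algebra $\F^+$ and its Fock modules}
The constructions in this subsection are those of \cite[Sects.~3.1, 4.1 and 5]{A}.
Let $\frakh$ be a symplectic vector space with a basis $\{\phi^j,\psi^j\}_{j=1}^d$ such that
$\langle\psi^j,\phi^k\rangle=\delta_{jk}$ and
$\langle\phi^j,\phi^k\rangle=\langle\psi^j,\psi^k\rangle=0$.
Consider modes $h_m$, linear in $h\in\frakh$, subject to
\[
g_mh_n+h_ng_m=m\langle g,h\rangle\delta_{m+n,0}.
\]
Let $\F_+$ (for $m\in\Z$) and $\F_t$ (for $m\in\frac12+\Z$) be the modules freely generated by
vectors $\vac_+$ and $\vac_t$ killed by the positive modes. Let $\F$ be the quotient of $\F_+$ by
the images of the zero modes, and $\vac$ the image of $\vac_+$. Each of these spaces has a basis of
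exterior monomials in the modes $\phi^j_{-m},\psi^j_{-m}$ that do not kill the generator.
The even and odd parts of $\F$ and $\F_t$ are written $\F^\pm$ and $\F_t^\pm$.

With $h(z)=\sum_m h_mz^{-m-1}$ and $\partial^{(n)}=\partial_z^n/n!$, the normally ordered products
\begin{equation}\label{eq-Y}
Y(h^1_{-n_1-1}\dotsb h^r_{-n_r-1}\vac,z)={:}\,\partial^{(n_1)}h^1(z)\dotsb\partial^{(n_r)}h^r(z)\,{:}
\end{equation}
make $\F$ a vertex operator superalgebra and $\F_+$ a module. The central charge is $-2d$, and
$\omega=\sum_j\omega^j$ with $\omega^j=\phi^j_{-1}\psi^j_{-1}\vac$.
The spaces $\F_t^\pm$ are also $\F^+$-modules. On them, each vertex operator is a finite linear
combination of products as in \eqref{eq-Y}, multiplied by powers of $z$.

Let $N_j$ multiply a monomial by the sum of the indices $m$ of its factors $\phi^j_{-m}$ and
$\psi^j_{-m}$. We call the eigenvalue of $\sum_jN_j$ the \textit{degree}. Then
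\begin{equation}\label{eq-omega}
J_0(\omega^j)=N_j+\phi^j_0\psi^j_0\ \text{ on }\F_+,\qquad
J_0(\omega^j)=N_j-\tfrac18\ \text{ on }\F_t.
\end{equation}
The four ordinary trace functions are
\[
\chi^\pm(a)=\tr_{\F^\pm}J_0(a)q^{L_0+d/12},\qquad
\chi_t^\pm(a)=\tr_{\F_t^\pm}J_0(a)q^{L_0+d/12}.
\]

\section{Pseudo-trace functions on $\F_+$}\label{sect-3}
In this section we express the pseudo-trace functions through a supertrace, verify the axioms of
one-point functions, and deduce the main theorem.

\subsection{The supertrace over the zero modes}
The operators $e_j=\phi^j_0$ and $f_j=\psi^j_0$ on $\F_+$ generate an exterior algebra $\Lambda$.
Put $\mu=\prod_je_jf_j$ and $\nu=\sum_je_jf_j$. For $x\in\Lambda$, let $\varepsilon(x)$ be the
constant term and $\int x$ the coefficient of $\mu$. The form $\int xy$ pairs each monomial with
the complementary one, so it is non-degenerate on $\ev$.

Let $W_n\subset\F_+$ be the subspace of degree $n$. On it, $L_0=n+\nu$ by \eqref{eq-omega}, so that
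$q^{L_0}=q^ne^{2\pi i\tau\nu}$. It is a free left $\Lambda$-module on the monomials $v$ of degree $n$
without zero modes. Let $K$ be the parity operator, and write $Kv=s_vv$ with $s_v=\pm1$.

We now recall the functions of \cite{AN}. The algebra $P=\Lambda\oplus\Lambda K$ commutes with
even products of modes, hence with $\F^+$. The sum is direct because $(x+yK)v=(x+s_vy)v$.
Define $\varphi(x+yK)=\int y$. This linear function is symmetric: for monomials $x,y$, the numbers
$\varphi(x\cdot yK)$ and $\varphi(yK\cdot x)$ vanish unless $x$ and $y$ have equal parity, in which
case $x$ commutes with $yK$. The set
\[
\mathcal{Z}=\Bigl\{\text{monomials }\prod_je_j^{m_j}f_j^{n_j}\text{ of even length}\Bigr\}\cup\{\mu K\}
\qquad(m_j,n_j\in\{0,1\})
\]
consists of $2^{2d-1}+1$ central elements of $P$. For central $c$, the \textit{pseudo-trace function} is
\begin{equation}\label{eq-pseudo}
S^{c\cdot\varphi}(a)=\sum_{n\ge0}\sum_k\varphi\Bigl(c\,\alpha_{n,k}\bigl(J_0(a)q^{L_0+d/12}u_{n,k}\bigr)\Bigr).
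\end{equation}
Here $\{u_{n,k},\alpha_{n,k}\}_k$ is a $P$-coordinate system of $W_n$: the maps
$\alpha_{n,k}:W_n\to P$ are $P$-linear and $w=\sum_k\alpha_{n,k}(w)u_{n,k}$ for all $w\in W_n$.
The inner sum is a Hattori--Stallings trace, so it does not depend on the choice of this system \cite{H}.

A $P$-linear map $X:W_n\to W_m$ has a matrix over $\Lambda$, given by $Xv=\sum_wX_{vw}w$. The entry
$X_{vw}$ is even if $s_v=s_w$ and odd otherwise. For $m=n$, put $\str X=\sum_vs_vX_{vv}\in\ev$.
For any $m$ and any $P$-linear $X':W_m\to W_n$, we have
\begin{equation}\label{eq-cyclic}
\str(X'X)=\sum_{v,w}s_vX_{vw}X'_{wv}=\sum_{v,w}s_wX'_{wv}X_{vw}=\str(XX').
\end{equation}
We define
\[
\Theta_0(a)=\sum_{n\ge0}\str\bigl(J_0(a)|_{W_n}\bigr)q^{n+d/12},\qquad
\Theta(a)=\str_{\F_+}J_0(a)q^{L_0+d/12}=e^{2\pi i\tau\nu}\,\Theta_0(a).
\]

\begin{lemma}\label{lem-coordinates}
We have
\[
\varepsilon(\Theta_0)=\chi^+-\chi^-,\qquad
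S^{\mu K\cdot\varphi}=\tfrac12(\chi^++\chi^-),\qquad
S^{c\cdot\varphi}=\tfrac12\textstyle\int c\,\Theta\quad(c\in\ev).
\]
\end{lemma}
\begin{proof}
Put $p_v=(1+s_vK)/2$. Since $Kp_v=s_vp_v$ and $p_vv=v$, the monomials $v$ and the maps
$\alpha_v(\sum_wx_ww)=x_vp_v$ form a $P$-coordinate system. With $X=J_0(a)q^{L_0+d/12}$, the term of
\eqref{eq-pseudo} indexed by $v$ is $\varphi(cX_{vv}p_v)$. This equals $\frac12s_v\int cX_{vv}$ for
$c\in\ev$, and $\frac12\varepsilon(X_{vv})$ for $c=\mu K$. Finally, applying $\varepsilon$ to the matrix
of an operator gives the matrix of the induced operator on the quotient $\F=\F^+\oplus\F^-$.
\end{proof}

\subsection{Traces and one-point functions}
The next argument treats the supertrace and the four ordinary traces together.

\begin{proposition}\label{prop-one-point}
The functions $\chi^\pm$, $\chi_t^\pm$ and $\int c\,\Theta$ $(c\in\ev)$ belong to $\mathscr{C}(\F^+)$.
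\end{proposition}
\begin{proof}
We begin with convergence. On each module, $J_0(a)$ is a finite sum of operators
\[
\sum_{m_1+\dots+m_r=0}p(m_1,\dots,m_r)\,{:}\,h^1_{m_1}\dotsb h^r_{m_r}{:}
\]
with $p$ a polynomial and the $h^k$ basis vectors. In degree $n$, only terms with all $|m_k|\le n$
contribute, and each such mode sends a monomial to a monomial times a number of modulus at most $n+1$.
Hence the matrix entries of $J_0(a)$ grow at most polynomially in $n$. The generating function of the
dimensions is $\prod_m(1+t^m)^{2d}$, taken over the creation modes, and it converges for $0<t<1$.
So all five series converge absolutely and locally uniformly in $\tau$.

It remains to prove \eqref{eq-O1}--\eqref{eq-O3} as identities of $q$-series with coefficients
polynomial in $\tau$. For a degree-preserving operator $X$ formed from the $J_n(a)$, let $T(X)$ be the
trace or supertrace of $Xq^{L_0+d/12}$. Extend $T$ linearly over $\C[[q]]$ and put $S(a)=T(J_0(a))$.
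Cyclicity and the relation $J_n(a)q^{L_0}=q^nq^{L_0}J_n(a)$ show that $T$ annihilates
\[
D_n(a,b)=J_{-n}(b)J_n(a)-q^nJ_n(a)J_{-n}(b)\qquad(n\ge0).
\]
For a rational function $F$, the substitution $y=e^{2\pi iz}-1$ gives
\[
2\pi i\Res_zF(e^{2\pi iz})Y[a,z]b=\Res_yF(1+y)(1+y)^{|a|-1}Y(a,y)b.
\]
For $F=1$, \eqref{eq-B1} becomes $2\pi iJ_0(a_{[0]}b)=[J_0(a),J_0(b)]$. This proves \eqref{eq-O1},
and also shows that $J_0(L_{[-1]}b)=0$. Taking for $F$ the terms of \eqref{eq-zeta}, and using
\eqref{eq-B1} and \eqref{eq-B2}, we obtain
\[
J_0\bigl(\Res_z\zeta_1(z)Y[a,z]b\bigr)
=J_0(a)J_0(b)+\frac12D_0(a,b)+\sum_{n\ge1}\frac{D_n(a,b)+D_n(b,a)}{1-q^n}.
\]
We may apply $T$ term by term, because $J_n$ vanishes in degrees below $n$, so that only finitely
many $n$ contribute to each power of $q$. The result is
\begin{equation}\label{eq-recursion}
S\bigl(\Res_z\zeta_1(z)Y[a,z]b\bigr)=T\bigl(J_0(a)J_0(b)\bigr).
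\end{equation}
For $a=\tilde\omega$ this is \eqref{eq-O3}, since $J_0(\tilde\omega)=(2\pi i)^2(L_0+d/12)$.
If we replace $a$ by $L_{[-1]}a$, the right side vanishes and the left side becomes
$-S(\Res_z\zeta_1'(z)Y[a,z]b)$. In view of \eqref{eq-O1}, this is \eqref{eq-O2}.
\end{proof}

\subsection{The main theorem}
We are ready to prove the theorem of Arike and Nagatomo.

\begin{theorem}[{\cite[Theorem 6.3.2]{AN}}]\label{thm-main}
The functions $S^{c\cdot\varphi}$ $(c\in\mathcal{Z})$ are one-point functions of $\F^+$ with the
following properties.
\begin{enumerate}
\item[{\rm(1)}] If $c=\mu K$, then $S^{c\cdot\varphi}(a)=\frac12(\chi^+(a)+\chi^-(a))$ for every
$a\in\F^+$, in particular for $a=\vac$.
\item[{\rm(2)}] If $c$ is a product of $k$ distinct factors $e_jf_j$ $(0\le k\le d)$, then
$(2\pi i\tau)^{d-k}$ has coefficient $\frac12(\chi^+(a)-\chi^-(a))$ in $S^{c\cdot\varphi}(a)$ for every
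$a\in\F^+$, and
\[
S^{c\cdot\varphi}(\vac)=\tfrac12(2\pi i\tau)^{d-k}\bigl(\chi^+(\vac)-\chi^-(\vac)\bigr).
\]
\item[{\rm(3)}] For all other $c\in\mathcal{Z}$, we have $S^{c\cdot\varphi}(\vac)=0$.
\item[{\rm(4)}] The functions $S^{c\cdot\varphi}$ $(c\in\mathcal{Z})$, together with $\chi_t^+$ and
$\chi_t^-$, are linearly independent. In particular, none of them is zero.
\item[{\rm(5)}] $\dim_\C\mathscr{C}(\F^+)\ge2^{2d-1}+3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem-coordinates} and Proposition \ref{prop-one-point} give the first assertion and (1).

(2), (3) For $c\in\ev$, Lemma \ref{lem-coordinates} reads
\[
S^{c\cdot\varphi}(a)=\frac12\int c\prod_{j=1}^d(1+2\pi i\tau e_jf_j)\,\Theta_0(a).
\]
For $c$ as in (2), the coefficient of $(2\pi i\tau)^{d-k}$ is therefore
$\frac12\int\mu\,\Theta_0(a)=\frac12\varepsilon(\Theta_0(a))$, as claimed.
Since $J_0(\vac)$ is the identity, $\Theta_0(\vac)$ is the scalar $\chi^+(\vac)-\chi^-(\vac)$.
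The remaining factor $\int c\prod_j(1+2\pi i\tau e_jf_j)$ is $(2\pi i\tau)^{d-k}$ in case (2) and
zero in case (3).

(4) Since $S^{\mu K\cdot\varphi}=S^{\mu\cdot\varphi}+\chi^-$, we must show that any relation
\begin{equation}\label{eq-relation}
\int c\,\Theta+\gamma\chi^-+\beta_+\chi_t^++\beta_-\chi_t^-=0\qquad(c\in\ev,\ \gamma,\beta_\pm\in\C)
\end{equation}
is trivial. Define $\sigma(a)\in\ev$ by $J_0(a)\vac_+=\sigma(a)\vac_+$. As $\tau\to i\infty$,
\begin{equation}\label{eq-leading}
q^{-d/12}\Bigl(\int c\,\Theta(a)+\gamma\chi^-(a)\Bigr)=\int c\,e^{2\pi i\tau\nu}\sigma(a)+O(\tau^dq).
\end{equation}

First take $a=\omega^1*\omega^1$. By \eqref{eq-B2}, $J_0(a)=J_0(\omega^1)^2$ on the lowest weight
space of each module. By \eqref{eq-omega}, it follows that $\sigma(a)=(e_1f_1)^2=0$, whereas on the
lowest weight spaces of $\F_t^\pm$ every eigenvalue of $J_0(a)$ is $(-1/8)^2$ or $(3/8)^2$.
Thus $q^{-d/12}\chi_t^+(a)$ and $q^{-d/12}\chi_t^-(a)$ begin with positive multiples of $q^{-d/8}$ and
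$q^{1/2-d/8}$. These exponents are distinct and less than $1$, so $\beta_+=\beta_-=0$.

Next take $a=h^1_{-1}\dotsb h^{2k}_{-1}\vac$. Every term of $J_0(a)$ other than $h^1_0\dotsb h^{2k}_0$
contains a positive mode and kills $\vac_+$. Hence $\sigma(a)=h^1_0\dotsb h^{2k}_0$, and these elements
span $\ev$. By \eqref{eq-leading}, the polynomial $\int c\,e^{2\pi i\tau\nu}\sigma(a)$ tends to zero, so
it vanishes identically. Its constant term is $\int c\,\sigma(a)$, and non-degeneracy gives $c=0$.
Finally, $\gamma=0$ because $\chi^-(\vac)\ne0$.

(5) The functions in (4) lie in $\mathscr{C}(\F^+)$, and there are $2^{2d-1}+3$ of them.
\end{proof}

\begin{remark}
The proof of (4) in \cite{AN} lets central elements act by
$c'\cdot S^{c\cdot\varphi}=S^{c'c\cdot\varphi}$. This requires knowing that the linear relations among the
pseudo-trace functions are stable under the center, which the argument above does not need.
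We also note that the vacuum could not replace $\omega^1*\omega^1$. For $d=4$, Jacobi's quartic theta
identity gives $\chi_t^-(\vac)=8(\chi^+(\vac)+\chi^-(\vac))$.
\end{remark}

\section{The space of one-point functions}\label{sect-4}
In this section we show that the bound of Theorem \ref{thm-main} (5) is attained. We put $V=\F^+$ and
use three further standard facts. The first is Wick's theorem \cite[Sect.~3.3]{K}. The second is that
$V/V_{(-2)}V$ is a Poisson algebra under $a\cdot b=a_{(-1)}b$ and $\{a,b\}=a_{(0)}b$ \cite[Sect.~4.4]{Z}.
The third is that the change of coordinate gives an isomorphism of vertex algebras
$R:(V,Y)\to(V,Y[\,])$ (see \cite[Sect.~4.2]{Z} and \cite[Chap.~6]{FB}).

\subsection{Reduction modulo Poisson brackets}
Put $\partial=L_{-1}$. We regard $\F$ as the exterior algebra on the vectors
$\partial^mh=m!\,h_{-m-1}\vac$ and write its product by juxtaposition. In Wick's theorem, the
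contraction of $\partial^{m-1}g(z)$ with $\partial^{k-1}h$ is
\[
(-1)^{m-1}(m+k-1)!\,\langle g,h\rangle z^{-m-k},
\]
and an uncontracted field $g(z)$ becomes $e^{z\partial}g$.

For $m\ge1$, let $Q_m(g,h)=(\partial^{m-1}g)h$, of weight $m+1$. Modulo $\partial V$, which lies in both
$V_{(0)}V$ and $V_{(-2)}V$, these vectors span the elements of length two and satisfy
$Q_m(g,h)\equiv(-1)^mQ_m(h,g)$. Choose $\phi,\psi\in\frakh$ with $\langle\psi,\phi\rangle=1$ and put
$y_m=Q_m(\phi,\psi)$. The second formula below is due to Abe (see \cite[Sect.~4.1]{AC}).

\begin{lemma}
Put $X=\langle h,\cdot\,\rangle g+\langle g,\cdot\,\rangle h\in\mathfrak{sp}(\frakh)$. Modulo $\partial V$,
\begin{align}
Q_m(g,h)_{(0)}Q_k(g',h')&\equiv Q_{m+k}(Xg',h')+Q_{m+k}(g',Xh')\qquad(m\text{ even}),\label{eq-bracket}\\
(y_m)_{(-1)}y_k&\equiv\Bigl(\frac1{m+1}+\frac1{k+1}\Bigr)y_{m+k+1}.\label{eq-product}
\end{align}
\end{lemma}
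\begin{proof}
For even $m$, Wick's theorem gives $Q_m(g,h)_{(0)}h'=\partial^mXh'$. As $Q_m(g,h)_{(0)}$ is a derivation
commuting with $\partial$, \eqref{eq-bracket} follows. In $(y_m)_{(-1)}y_k$, the uncontracted term contains
$\psi\psi=0$, and the double contraction is a pure pole. The two single contractions give
\[
\frac1{k+1}(\partial^{m+k}\phi)\psi+\frac{(-1)^{m+1}}{m+1}(\partial^{k-1}\phi)(\partial^{m+1}\psi).
\]
Moving the derivatives from $\psi$ to $\phi$ yields \eqref{eq-product}.
\end{proof}

The operators $X$ span $\mathfrak{sp}(\frakh)$, whose invariant bilinear forms on $\frakh$ are the
multiples of $\langle\,,\rangle$. Hence \eqref{eq-bracket} with $m=2$ shows that, modulo $V_{(0)}V$,
\begin{equation}\label{eq-invariant}
Q_n(g,h)\equiv\langle h,g\rangle y_n\quad(n\ge3),\qquad Q_n(g,h)\equiv0\quad(n\ge4\text{ even}).
\end{equation}
The second congruence follows from the first because $Q_n$ is symmetric for even $n$.

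Let $B=V_{(0)}V+V_{(-2)}V$. Let $U$ be the span of $y_3,y_5,y_7$ and the products $h^1\dotsb h^{2k}$
$(k\ge0,\ h^j\in\frakh)$, so that $\dim U=2^{2d-1}+3$.

\begin{proposition}\label{prop-span}
The space $V$ is spanned by $B$, $U$ and the vectors $Q_2(h,h)$ $(h\in\frakh)$.
\end{proposition}
\begin{proof}
Let $w$ be a product of an even number $r\ge4$ of factors $\partial^mh$, and let $w_j$ be obtained by
differentiating its $j$-th factor. If $Q$ has length two, then $Q_{(-2)}v=(\partial Q)v$ up to shorter
terms. So for $j\ne k$, the sum $w_j+w_k$ lies in $B$ up to shorter terms. The same then holds for
\[
2w_1=(w_1+w_2)+(w_1+w_3)-(w_2+w_3).
\]
Every monomial of length $r$ containing a derivative has the form $\pm w_1$. By induction on the length,
$V$ is spanned by $B$, $U$ and the $Q_n(g,h)$. Now $Q_1(g,h)\in U$, and $Q_2$ is symmetric modulo $B$.
By \eqref{eq-invariant}, it remains to show that $y_n\in B$ for odd $n\ge9$.

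Put $E_m=Q_m(\phi,\phi)$ and $F_m=Q_m(\psi,\psi)$. For even $m,j,k\ge2$, \eqref{eq-bracket} gives
$\{y_m,E_j\}=2E_{m+j}$ and $\{E_j,F_k\}=-4y_{j+k}$ in the Poisson algebra. Therefore
\[
\{E_j,\,y_m\cdot F_k\}=-2E_{m+j}\cdot F_k-4y_m\cdot y_{j+k}.
\]
Subtracting the cases $(m,j)=(2,4)$ and $(4,2)$, we see that $B$ contains
$y_2\cdot y_{k+4}-y_4\cdot y_{k+2}$. By \eqref{eq-product}, this is congruent to
\[
\Bigl(\frac2{15}-\frac2{(k+3)(k+5)}\Bigr)y_{k+7},
\]
and the coefficient is non-zero for $k\ge2$.
\end{proof}

\subsection{The dimension of $\mathscr{C}(\F^+)$}
The vectors $Q_2(h,h)$ are eliminated by the term of \eqref{eq-O2} containing $G_4$.

\begin{theorem}[\cite{AN} for $d=1$, \cite{AC} in general]\label{thm-dimension}
The functions in Theorem \ref{thm-main} {\rm(4)} form a basis of $\mathscr{C}(\F^+)$. Thus
$\dim_\C\mathscr{C}(\F^+)=2^{2d-1}+3$.
\end{theorem}
\begin{proof}
Fix $\tau_0$ with $G_4(\tau_0)\ne0$. For $S\in\mathscr{C}(V)$, put $s(v)=S(Rv,\tau_0)$. Then $s$ vanishes
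on $V_{(0)}V$, and
\begin{equation}\label{eq-s}
s(a_{(-2)}b)=-\sum_{k\ge2}(2k-1)G_{2k}(\tau_0)\,s(a_{(2k-2)}b).
\end{equation}
It suffices to prove that $s|_U=0$ implies $S=0$.

Put $E=Q_2(\phi,\phi)=(\partial\phi)\phi$ and $u=(\partial^2\phi)(\partial\phi)\phi\psi$. Consider the
pairs $(a,b)=(y_1,\partial E)$ and $(E,y_2)$. The contracted parts of $Y(a,z)b$ are, respectively,
\[
6z^{-4}(e^{z\partial}\phi)\phi-z^{-2}(e^{z\partial}\phi)\partial^2\phi,\qquad
2z^{-3}(e^{z\partial}\phi)\partial\phi+z^{-2}(e^{z\partial}\partial\phi)\partial\phi.
\]
So $a_{(2)}b$ is $6E$ for the first pair and $-2E$ for the second, and $a_{(n)}b=0$ for $n\ge4$.
For both pairs, $a_{(-2)}b$ is the sum of $(\partial a)b=-u$ and terms of length two and weight $7$, which
$s$ kills by \eqref{eq-invariant}. Now \eqref{eq-s} gives
\[
18\,G_4(\tau_0)s(E)=s(u)=-6\,G_4(\tau_0)s(E),
\]
whence $s(E)=0$. Any non-zero vector of $\frakh$ can serve as $\phi$ in this computation, so $s$ kills
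every $Q_2(h,h)$.

Suppose that $s|_U=0$. The right side of \eqref{eq-s} involves only weights lower than that of
$a_{(-2)}b$. Hence Proposition \ref{prop-span} and induction on the weight give $s=0$. By \eqref{eq-O3},
every derivative of $S(v,\tau)$ is a finite combination of functions $S(v',\tau)$ with holomorphic
coefficients. All these derivatives vanish at $\tau_0$, so $S=0$.
\end{proof}

We finish by recovering the comparison made in \cite{AN} between one-point functions and their vacuum values.

\begin{corollary}
The map $S\mapsto S(\vac,\tau)$ on $\mathscr{C}(\F^+)$ is injective if and only if $d=1$.
\end{corollary}
\begin{proof}
For $d>1$, it kills the non-zero function $S^{e_1e_2\cdot\varphi}$, by Theorem \ref{thm-main} (3) and (4).
For $d=1$, the functions $\chi_t^+,S^{1\cdot\varphi},\chi^+,\chi_t^-,\chi^-$ form a basis. After division by
$q^{1/12}$, their vacuum values begin with non-zero multiples of $q^{-1/8},\tau,1,q^{3/8},q$, so these values
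are linearly independent.
\end{proof}

\end{document}
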